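\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{MTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\rt{R^t(K,\mu)}
\newcommand\rti{R^{t,\infty}(K,\mu)}
\newcommand\area{{\mathfrak m}}
\newcommand\CT{{\mathcal C}}
\newcommand\MF{{\mathcal M}}
\newcommand\AN{{\mathcal A}}
\newcommand\one{\mathbf 1}
\newcommand\dbar{\bar\partial}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\abpe}{abpe}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mean Rational Approximation without Capacity]{Mean Rational Approximation on a String of Beads without Analytic Capacity}
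\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, J. Conway and L. Yang \cite{cy22} determined the algebra $\rt\cap L^\infty(\mu)$ for a string of beads set $K$. It consists of the bounded analytic functions on $\text{int}(K)$ whose limits from above and from below agree on a certain subset of the inner boundary. Their proof rests on Tolsa's theorems on analytic capacity, a lemma of Aleman, Richter, and Sundberg, and Vitushkin's approximation scheme. We prove the full theorem without any of these. The main steps are two estimates, each obtained by applying the Cauchy--Green formula to an explicit test function.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Write $\D(z,r)$ for the open disk with center $z$ and radius $r$, and put $\D=\D(0,1)$ and $\T=\partial\D$. Area measure is $\area$, and Lebesgue measure on $\R$ is $l$. The finite complex Borel measures with compact support in a set $E$ form the space $M_0(E)$, and the positive ones form $M_0^+(E)$. The constants $C_1,C_2,\dots$ and $c_1$ are positive and absolute.

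Fix a compact set $K\subset\C$, a measure $\mu\in M_0^+(K)$, and exponents $1\le t<\infty$ and $s$ with $\frac1t+\frac1s=1$. Let $\Rat(K)$ be the rational functions having no pole on $K$. The polynomials and $\Rat(K)$ have closures $P^t(\mu)$ and $\rt$ in $L^t(\mu)$. We set $\rti=\rt\cap L^\infty(\mu)$ and
\[
\rt^\perp=\Big\{g\in L^s(\mu):\ \int qg\,d\mu=0\text{ for all }q\in\Rat(K)\Big\}.
\]
The operator $S_\mu$ of multiplication by $z$ on $\rt$ is \emph{pure} if $\rt$ contains no summand $L^t(\mu|_\Delta)$ with $\mu(\Delta)>0$.

The set $\abpe(\rt)$ of \emph{analytic bounded point evaluations} consists of the points near which the functionals $q\mapsto q(\lambda)$ on $\Rat(K)$ are uniformly bounded in the norm of $L^t(\mu)$. For $\lambda$ in this set, choose $k_\lambda\in L^s(\mu)$ representing the functional. The \emph{evaluation map} $\rho$ is given by
\[
\rho(f)(\lambda)=\int fk_\lambda\,d\mu,\qquad f\in\rt .
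\]
If $q_k\in\Rat(K)$ and $q_k\to f$ in $L^t(\mu)$, then $q_k\to\rho(f)$ locally uniformly on $\abpe(\rt)$, so $\rho(f)$ is analytic there. The same terms apply to $P^t(\mu)$. For a bounded open set $U$, the algebra $H^\infty(U)$ carries the supremum norm $\|\cdot\|_U$ and the weak-star topology of $L^\infty(\area|_U)$.

The model for results about $\rho$ is the following part of the structure theorem in \cite{thomson}.

\begin{theorem}[Thomson 1991]
If $S_\mu$ is pure on $P^t(\mu)$, then $\rho$ identifies $P^t(\mu)\cap L^\infty(\mu)$ with $H^\infty(\abpe(P^t(\mu)))$, isometrically and weak-star homeomorphically.
\end{theorem}

Brennan \cite{b08} obtained an analogue for $\rt$ when $\C\setminus K$ does not have arbitrarily small components (see also \cite{ce93}). Conway and Yang \cite{cy22} found what happens for the following sets, where that hypothesis fails.

\begin{definition}
Take disks $\D(\lambda_n,r_n)\subset\D$, $n\ge1$, with real centers and pairwise disjoint closures. The set
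\[
K=\overline\D\setminus\bigcup_{n=1}^\infty\D(\lambda_n,r_n)
\]
is a \emph{string of beads set} if $K\cap\R$ is nowhere dense in $\R$ and has positive length. We put $\Omega=\text{int}(K)$ and $\Omega_\pm=\Omega\cap\{\pm\im z>0\}$.
\end{definition}

Here $\Omega=\Omega_+\cup\Omega_-$, and $\Omega_\pm$ are Jordan domains with rectifiable boundaries. In particular $\area(\partial K)=0$. The \emph{inner boundary} $\partial_iK$ is the part of $\partial K$ that lies on the boundary of no component of $\C\setminus K$. It is $K\cap\R$ with a countable set removed.

At a density point $x$ of $K\cap\R$, the beads that approach $x$ satisfy $r_n=o(|\lambda_n-x|)$. Hence, for every $\alpha>0$, the cones
\[
\Gamma^\pm_\alpha(x)=\{z:\ |\re z-x|<\pm\alpha\im z\}
\]
lie in $\Omega$ near $x$. For $F$ analytic on $\Omega$, let $F_\pm(x)$ be the limit of $F$ at $x$ within the cones $\Gamma_\alpha^\pm(x)$, when it exists. For $f\in\rt$ we abbreviate $\rho(f)_\pm$ to $f_\pm$. By Fatou's theorem for rectifiable Jordan domains \cite[Chapter VI]{gm05}, $F_\pm$ exist $l$-a.e.\ on $\partial_iK$ if $F$ is bounded. For a Borel set $E_0\subset\partial_iK$, put
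\[
H^\infty(\Omega,E_0)=\{F\in H^\infty(\Omega):\ F_+=F_-\ \ l\text{-a.e. on }E_0\}.
\]
Our purpose is to give an elementary proof of the main result of \cite{cy22}.

\begin{MTheorem}[Conway and Yang]
Let $K$ be a string of beads set, $\mu\in M_0^+(K)$, and $1\le t<\infty$. Assume that $S_\mu$ is pure on $\rt$ and that $\abpe(\rt)=\Omega$. Then some Borel set $E_0\subset\partial_iK$ has the following properties.

(1) For each $f\in\rt$, the limits $f_+$ and $f_-$ exist and are equal $l$-a.e.\ on $E_0$. Moreover, $\rho$ maps $\rti$ into $H^\infty(\Omega,E_0)$.

(2) Each $F\in H^\infty(\Omega,E_0)$ equals $\rho(f)$ for some $f\in\rti$.

(3) The map $\rho:\rti\to H^\infty(\Omega,E_0)$ is an isometric algebra isomorphism and a weak-star homeomorphism.
\end{MTheorem}

In \cite{cy22}, part (1) is derived from Tolsa's theorems \cite{Tol03} and from \cite[Lemma B]{ars09}, whose proof combines those theorems with Thomson's scheme. Part (2) is proved there by constructing special functions in $\rti$ and assembling them with Vitushkin's scheme. The treatments of more general compact sets in \cite{cy19, cy22b, y23} also rely on Tolsa's theorems, and so does the recent work \cite{p26} on point evaluations. Here a direct estimate, Lemma \ref{Pointwise}, replaces both Lemma B and the capacity theory. Part (2) is deduced from one inequality, Lemma \ref{Integral}, by the Hahn--Banach theorem, so no approximating functions in $\rti$ have to be built.

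Several ideas come from earlier work. Studying $\rho(f)$ as a quotient of Cauchy transforms is the method of \cite{ars09, acy19, cy22}, and our $E_0$ is modeled on the set defined in \cite{cy22}. Lemmas \ref{Weak} and \ref{Plemelj} are area-mean versions of the weak type inequality of Mattila and Melnikov \cite{mm94} and of the Plemelj formula in \cite{acy19, cy22}. The chain in Lemma \ref{Pointwise} is suggested by Thomson's paths of squares \cite{thomson} and by growth iterations such as Domar's \cite{d57}. The truncation in Lemma \ref{Integral} follows the idea behind the $A$-integral theorems of Aleksandrov \cite{a81} and Salimov \cite{s88}. No result of these papers is used.

Section 2 treats boundary values of Cauchy transforms on $\R$, and section 3 proves the pointwise estimate. In section 4 we define $E_0$ and prove Main Theorem (1). The integral estimate occupies section 5, and section 6 completes the proof.

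\section{\textbf{Preliminaries}}

For $\nu\in M_0(\C)$, the Cauchy transform
\[
\CT(\nu)(z)=\int\frac{d\nu(w)}{w-z}
\]
converges absolutely $\area$-a.e., and we regard it only as a locally integrable function. Fubini's theorem and the Cauchy--Green formula give
\begin{equation}\label{L1}
\int_{\D(z,r)}|\CT(\nu)|\,d\area\le2\pi r\|\nu\|
\end{equation}
and, for compactly supported Lipschitz functions $\varphi$,
\begin{equation}\label{Green}
\pi\int\varphi\,d\nu=\int\CT(\nu)\,\dbar\varphi\,d\area .
\end{equation}
In particular, $\nu=0$ if $\CT(\nu)=0$ $\area$-a.e.

Let $2D$ be the disk concentric with $D$ and of twice the radius. The \emph{cutoff} of finitely many disks $D_j$ with radii $d_j$ is the Lipschitz function
\[
\chi(z)=\min_j\min\big(1,\ \dist(z,D_j)/d_j\big).
\]
It equals $0$ on $\bigcup D_j$ and $1$ off $\bigcup2D_j$, and
\begin{equation}\label{Cutoff}
|\dbar\chi|\le\max_j d_j^{-1}\one_{2D_j}\qquad\area\text{-a.e.}
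\end{equation}

We need three textbook facts. Part (a) is the weak type inequality for the Poisson and conjugate Poisson maximal functions \cite[I.5 and III.2]{garnett}. Part (b) is the Riemann mapping theorem with Koebe's estimate \cite[VIII.2]{gamelin}. Part (c) is Farrell's theorem \cite[VI.5]{gamelin}.

\begin{theorem}\label{Classical}
(a) If $\sigma$ is a finite measure on $\R$ and $T>0$, then
\[
l\Big\{x:\ \sup_{r>0}\Big|\int\frac{d\sigma(\xi)}{\xi-x-ir}\Big|>T\Big\}\le\frac{C_1\|\sigma\|}T .
\]

(b) Let $X\subset\C$ be a continuum with more than one point, and let $W$ be the component of $(\C\cup\{\infty\})\setminus X$ containing $\infty$. There is a conformal map $\psi$ of $W$ onto $\D$ with $\psi(\infty)=0$, and $\psi'(\infty):=\lim_{z\to\infty}z\psi(z)$ has modulus at least $\frac14\diam X$.

(c) If $G$ is a Jordan domain and $F\in H^\infty(G)$, then $F$ is the pointwise limit on $G$ of polynomials bounded by $\|F\|_G$ on $\overline G$.
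\end{theorem}

For $\nu\in M_0(\C)$ and $x\in\R$, define
\[
\MF\nu(x)=\sup_{r>0}\left(\frac1{r^2}\int_{\D(x,r)}|\CT(\nu)|\,d\area+\frac{|\nu|(\D(x,r))}r\right).
\]
This is sublinear in $\nu$ and lower semicontinuous in $x$.

\begin{lemma}\label{Weak}
Let $\nu\in M_0(\C)$.

(a) $l\{\MF\nu>T\}\le C_2\|\nu\|/T$ for all $T>0$.

(b) $\limsup_{T\to\infty}T\,l\{\MF\nu>T\}\le2C_2|\nu|(\R)$.

(c) If $\|\nu-\nu_k\|=O(4^{-k})$, then $\MF(\nu-\nu_k)\to0$ $l$-a.e.
\end{lemma}

\begin{proof}
For (a), we may assume $\nu\ge0$. Put $w^*=\re w-i|\im w|$ and
\[
\Phi(\zeta)=\int\frac{d\nu(w)}{w^*-\zeta},\qquad\im\zeta>0 .
\]
Replacing the unit mass at $w^*$ by its Poisson measure on $\R$, we see that $\Phi(\zeta)=\int(\xi-\zeta)^{-1}d\sigma(\xi)$ for a positive measure $\sigma$ on $\R$ with $\|\sigma\|=\|\nu\|$.

Fix $\zeta=x+ir$ and let $\kappa(w)=(w^*-\zeta)^{-1}$, so that $\im\kappa(w)=(r+|\im w|)/|w^*-\zeta|^2$. We claim that
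\[
\frac1{r^2}\int_{\D(x,r)}\Big|\frac1{w-z}-\kappa(w)\Big|\,d\area(z)+\frac{\one_{\D(x,r)}(w)}r\le C_3\im\kappa(w).
\]
If $|w-x|\le2r$, the left side is at most $(3\pi+1)/r$, while $\im\kappa(w)\ge1/(9r)$. If $|w-x|>2r$ and $z\in\D(x,r)$, then $|w^*-\zeta|\le3|w-z|$ and $|(w^*-\zeta)-(w-z)|\le2(r+|\im w|)$, so the integrand is at most $6\im\kappa(w)$. This proves the claim. Integrating it against $\nu$ gives
\[
\MF\nu(x)\le(C_3+\pi)\sup_{r>0}|\Phi(x+ir)|,
\]
and Theorem \ref{Classical} (a) applies.

For (b), let $\nu_\epsilon$ be the restriction of $\nu$ to $\{|\im z|<\epsilon\}$. Then $\MF(\nu-\nu_\epsilon)$ is bounded on $\R$: use \eqref{L1} for $r>\epsilon/2$, and the bound $|\CT(\nu-\nu_\epsilon)|\le2\|\nu\|/\epsilon$ on $\D(x,r)$ for smaller $r$. So $\{\MF\nu>T\}\subset\{\MF\nu_\epsilon>T/2\}$ for large $T$. Apply (a) and let $\epsilon\to0$.

Part (c) follows from (a), with $T=2^{-k}$, and the Borel--Cantelli lemma.
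\end{proof}

Let $\D^\pm(x,r)=\D(x,r)\cap\{\pm\im z>0\}$. Let $d\nu/dl$ be the density of the absolutely continuous part of $\nu|_\R$.

\begin{lemma}\label{Plemelj}
Let $\nu\in M_0(\C)$. For $l$-almost every $x\in\R$ there are numbers $v^\pm(\nu)(x)$ such that
\begin{equation}\label{MeanLimit}
\lim_{r\to0}\left(\frac1{r^2}\int_{\D^\pm(x,r)}|\CT(\nu)-v^\pm(\nu)(x)|\,d\area+\frac{|\nu|(\D^\pm(x,r))}r\right)=0 .
\end{equation}
They depend linearly on $\nu$, and $l$-a.e.\ they satisfy
\begin{equation}\label{Jump}
|v^\pm(\nu)|\le\MF\nu,\qquad v^+(\nu)-v^-(\nu)=2\pi i\,\frac{d\nu}{dl}.
\end{equation}
\end{lemma}

\begin{proof}
Linearity and the inequality follow from \eqref{MeanLimit}. Suppose first that $\nu=\phi\,l+\sigma$, where $\phi\in C_c^\infty(\R)$ and the support of $\sigma$ meets $\R$ in a null set. Then $\CT(\sigma)$ is continuous near almost every $x\in\R$. Also $\CT(\phi\,l)$ extends continuously to each closed half-plane, with jump $2\pi i\phi$. So the lemma holds for such $\nu$.

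By inner regularity, these measures are norm dense in $M_0(\C)$. For general $\nu$, choose such measures $\nu_k$ with $\|\nu-\nu_k\|\le4^{-k}$. At almost every $x$ we have $\MF(\nu-\nu_k)(x)\to0$ and $\frac{d\nu_k}{dl}(x)\to\frac{d\nu}{dl}(x)$. Since $|v^\pm(\nu_j)-v^\pm(\nu_k)|\le\MF(\nu_j-\nu_k)$, the numbers $v^\pm(\nu_k)(x)$ converge. Call the limits $v^\pm(\nu)(x)$. The jump formula passes to the limit. For every $k$, the upper limit of the expression in \eqref{MeanLimit} is at most
\[
\MF(\nu-\nu_k)(x)+\tfrac\pi2|v^\pm(\nu_k)(x)-v^\pm(\nu)(x)|,
\]
and this tends to $0$.
\end{proof}

\section{\textbf{A pointwise estimate}}

The next lemma lets us divide by a Cauchy transform that is close to a nonzero constant only in the mean.

\begin{lemma}\label{Pointwise}
There are absolute constants $c_1$ and $C_4$ with the following property. Let $\nu\in M_0(\C)$, $u=\CT(\nu)$, $B=\D(z_0,r)$, and $a\ne0$. If
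\[
\frac{|\nu|(B)}r+\frac1{r^2}\int_B|u-a|\,d\area\le c_1|a|,
\]
then every analytic function $p$ on $B$ satisfies
\[
|p(z_0)|\le\frac{C_4}{|a|r^2}\int_B|pu|\,d\area .
\]
\end{lemma}

\begin{proof}
We may assume $p(z_0)\neq0$. After an affine change of variable and multiplication of $\nu$ and $p$ by constants, we have $B=\D(0,3)$, $a=1$, and $|p(0)|=M$. Here $M\ge100$ is an absolute constant to be chosen. Taking $c_1\le\frac19$, we have
\begin{equation}\label{Small}
|\nu|(B)+\int_B|u-1|\,d\area\le9c_1\le1 .
\end{equation}
We must bound $\int_B|pu|\,d\area$ from below.

The function $u-\CT(\nu|_B)$ is analytic on $B$. By \eqref{L1} and \eqref{Small}, its norm in $L^1(\area|_B)$, and hence its supremum on $\D(0,2)$, is at most an absolute constant. Using \eqref{L1} again,
\begin{equation}\label{Growth}
\int_D|u|\,d\area\le C_5d\quad\text{for each disk $D\subset\D(0,2)$ of radius $d$.}
\end{equation}

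\emph{Step 1: a continuum along which $p$ is large.} For $n\ge0$ put
\[
M_n=M^{(3/2)^n},\qquad d_n=M_n^{-1/2}\le\tfrac1{10},\qquad A_n=\{|z|\le2:\ |p(z)|\ge M_n\}.
\]
Start at $z_0=0$. Given $z_n\in A_n\cap\D$, the maximum principle shows that the component of $\{|p|>M_n/2\}$ containing $z_n$ is not contained in $\D$. So there is a path in $\overline\D$ from $z_n$ to $\T$ on which $|p|>M_n/2$.

If this path stays at distance greater than $d_n$ from $A_{n+1}$, keep all of it and stop. Otherwise, keep it up to its first point at distance at most $d_n$ from $A_{n+1}$, and join that point by a segment to a nearest point $z_{n+1}\in A_{n+1}$. The segment lies in the \emph{gap disk} $G_n=\D(z_{n+1},2d_n)$. Stop if $|z_{n+1}|\ge1$, and repeat otherwise.

The process ends, because $A_n$ is empty for large $n$. The paths and segments that were kept form a continuum $X\subset\overline{\D(0,1.1)}$ with $\diam X\ge1$.

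Let $w\in X$ lie in no gap disk. Then, for some $n$, we have $|w|\le1$, $|p(w)|>M_n/2$, and $|p|<M_{n+1}$ on $\D(w,d_n)$. By the Schwarz lemma,
\[
|p(z)-p(w)|\le\frac{2M_{n+1}}{d_n}|z-w|=2M_n^2|z-w|,\qquad z\in\D(w,d_n).
\]
With $r_w=1/(16M_n)$, it follows that $|p|\ge M_n/4=1/(64r_w)$ on $\D(w,2r_w)$.

Cover $X$ by the gap disks and finitely many of the disks $\D(w,r_w)$, and let $\chi$ be the cutoff of this family. The doubled disks lie in $\D(0,2)$. Thus $\chi=0$ near $X$ and $\chi=1$ off $\D(0,2)$, and \eqref{Cutoff} gives
\begin{equation}\label{DChi}
|\dbar\chi|\le64|p|+\sum_nd_n^{-1}\one_{2G_n}\qquad\area\text{-a.e. on }B.
\end{equation}

\emph{Step 2: an analytic function that is small on the gaps.} Take $W$ and $\psi$ from Theorem \ref{Classical} (b). For each gap disk $G_n$ put
\[
h_n(z)=\tfrac14(z-z_{n+1})\psi(z),\qquad z\in W.
\]
Since $z_{n+1}\in X$, this function is analytic and has no zero in the simply connected domain $W$, and $|h_n(\infty)|\ge\frac1{16}$. We have $|h_n|\le d_n$ on $W\cap2G_n$. Since $\diam X\le4$, the maximum principle gives $|h_n|\le1$ on $W$. Choosing any branches of the powers, define the finite product
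\[
h=\psi\prod_nh_n^{(3/4)^n}\ \text{ on }W,\qquad h=0\ \text{ off }W.
\]
Then $h$ is analytic off $X$, $|h|\le1$, and $h(\infty)=0$. Since $\sum_{n\ge0}(3/4)^n=4$,
\begin{equation}\label{HBounds}
|h'(\infty)|\ge2^{-18},\qquad|h|\le d_n^{(3/4)^n}=M^{-\frac12(9/8)^n}\ \text{ on }2G_n .
\end{equation}

\emph{Step 3: the test function.} Fix, once and for all, $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$ and $\theta=1$ on $\D(0,2)$. The function $\varphi=h\chi\theta$ is Lipschitz, $|\varphi|\le1$, and $\dbar\varphi=h\dbar\theta+h\dbar\chi$. Green's theorem gives $\int h\dbar\theta\,d\area=-\pi h'(\infty)$. So \eqref{Green} reads
\[
\pi h'(\infty)=-\pi\int\varphi\,d\nu+\int(u-1)h\,\dbar\theta\,d\area+\int uh\,\dbar\chi\,d\area .
\]
By \eqref{Small}--\eqref{HBounds},
\[
2^{-18}\pi\le9c_1\big(\pi+\|\dbar\theta\|_\infty\big)+4C_5\sum_{n=0}^\infty M^{-\frac12(9/8)^n}+64\int_B|pu|\,d\area .
\]
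Choose $c_1$ so small and $M$ so large that each of the first two terms on the right is at most $2^{-18}$. Then $\int_B|pu|\,d\area\ge2^{-24}=2^{-24}|p(0)|/M$, as required.
\end{proof}

\section{\textbf{Construction of $E_0$ and proof of Main Theorem (1)}}

From here on, $K$, $\mu$, and $t$ satisfy the hypotheses of the Main Theorem. Let $\AN$ be the linear space of all measures that annihilate $\Rat(K)$ and have the form
\[
\nu=g\mu+\sigma,
\]
where $g\in L^s(\mu)$ and $\sigma$ is a finite linear combination of point masses in $\Omega$. It contains $g\mu$ for $g\in\rt^\perp$, and $k_\lambda\mu-\delta_\lambda$ for $\lambda\in\Omega$.

Let $\nu\in\AN$ and $q\in\Rat(K)$. Both $\nu$ and $q\nu$ annihilate $\Rat(K)$, so their Cauchy transforms vanish off $K$. For $z\in K$, the function $w\mapsto(q(w)-q(z))/(w-z)$ belongs to $\Rat(K)$. Therefore
\begin{equation}\label{RatIdentity}
\CT(q\nu)=q\,\CT(\nu)\ \ \area\text{-a.e.},\qquad v^\pm(q\nu)=q\,v^\pm(\nu)\ \ l\text{-a.e.}
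\end{equation}

Given $f\in\rt$, choose $q_k\in\Rat(K)$ with $\|q_k-f\|_{L^t(\mu)}\le4^{-k}$, and put $\nu_f=fg\mu+\rho(f)\sigma$. Then $\|q_k\nu-\nu_f\|=O(4^{-k})$. We let $k\to\infty$ in \eqref{RatIdentity}. By \eqref{L1},
\begin{equation}\label{Identity}
\CT(\nu_f)=\rho(f)\,\CT(\nu)\ \ \area\text{-a.e. on }\Omega,\qquad\CT(\nu_f)=0\ \text{ off }K.
\end{equation}
By \eqref{Jump} and Lemma \ref{Weak} (c),
\begin{equation}\label{Converge}
q_k\,v^\pm(\nu)\to v^\pm(\nu_f)\qquad l\text{-a.e.}
\end{equation}

\begin{definition}
Choose a sequence $\{\nu_j\}\subset\AN$ for which both of the sets
\[
E_\pm=\bigcup_j\{x\in\partial_iK:\ v^\pm(\nu_j)(x)\ne0\}
\]
have the largest possible length. This can be done because countably many sequences can be merged into one. We use Borel representatives of $v^\pm(\nu_j)$, and we define $E_0=E_+\cap E_-$.
\end{definition}

By maximality, every $\nu\in\AN$ satisfies
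\begin{equation}\label{OneSide}
v^\pm(\nu)=0\qquad l\text{-a.e. on }\partial_iK\setminus E_\pm .
\end{equation}

\begin{lemma}\label{NTLimit}
For $f$ and $q_k$ as above, $f_\pm$ exists and equals $\lim_kq_k$ $l$-a.e.\ on $E_\pm$.
\end{lemma}

\begin{proof}
We treat $E_+$; the other case is symmetric. Fix $j$, and write $\nu=\nu_j$ and $u=\CT(\nu)$. Let $x$ be a density point of $K\cap\R$ at which \eqref{Converge} holds, \eqref{MeanLimit} holds for $\nu$ and $\nu_f$, and $a:=v^+(\nu)(x)\ne0$. Put $b=v^+(\nu_f)(x)$ and $p=\rho(f)-b/a$. By \eqref{Identity},
\[
pu=(\CT(\nu_f)-b)-\frac ba(u-a)\qquad\area\text{-a.e. on }\Omega .
\]
Let $z_0\to x$ in $\Gamma^+_\alpha(x)$, and put $r=\frac12\im z_0$ and $B=\D(z_0,r)$. Then
\[
B\subset\Gamma^+_{2\alpha+1}(x)\cap\D^+(x,(2\alpha+3)r),
\]
so eventually $B\subset\Omega$. By \eqref{MeanLimit}, the quantities
\[
\frac{|\nu|(B)}r,\qquad\frac1{r^2}\int_B|u-a|\,d\area,\qquad\frac1{r^2}\int_B|pu|\,d\area
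\]
all tend to $0$. Lemma \ref{Pointwise} gives $p(z_0)\to0$, that is, $f_+(x)=b/a$. By \eqref{Converge}, also $q_k(x)\to b/a$.
\end{proof}

\begin{proof}[Proof of Main Theorem (1)]
By Lemma \ref{NTLimit}, $f_+=\lim_kq_k=f_-$ $l$-a.e.\ on $E_0$.

Now let $f\in\rti$. For $q\in\Rat(K)$ we have $fq\in\rt$ and $\rho(fq)=\rho(f)q$. Letting $q$ tend in $L^t(\mu)$ to a second element of $\rti$, we see that $\rti$ is an algebra on which $\rho$ is multiplicative. Hence $|\rho(f)(\lambda)|^n\le\|k_\lambda\|_{L^1(\mu)}\|f\|_{L^\infty(\mu)}^n$ for $\lambda\in\Omega$ and all $n\geq1$. Taking $n$th roots gives
\begin{equation}\label{Contract}
\|\rho(f)\|_\Omega\le\|f\|_{L^\infty(\mu)} .
\end{equation}
Thus $\rho(f)\in H^\infty(\Omega,E_0)$.
\end{proof}

\section{\textbf{An integral estimate}}

\begin{lemma}\label{Integral}
If $F\in H^\infty(\Omega,E_0)$ and $\nu\in\AN$, then
\[
\left|\int_\Omega F\,d\nu\right|\le C_6\|F\|_\Omega\,|\nu|(\partial K).
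\]
\end{lemma}

\begin{proof}
Assume $\|F\|_\Omega\le1$, and set $F=0$ off $\Omega$. Write $u=\CT(\nu)$ and $v^\pm=v^\pm(\nu)$. At almost every point of $K\cap\R$, either $F_+=F_-$ or, by \eqref{OneSide}, one of $v^+$, $v^-$ is zero. In both cases
\begin{equation}\label{JumpBound}
|F_+v^+-F_-v^-|\le|v^+-v^-|=2\pi\Big|\frac{d\nu}{dl}\Big| .
\end{equation}

\emph{Step 1: away from $\R$.} Let $\chi:\C\to[0,1]$ be Lipschitz and vanish on a strip $\{|\im z|\le\epsilon\}$. Apply Theorem \ref{Classical} (c) to $\Omega_+$ and $\Omega_-$. We get functions $P_k$, equal to a polynomial on each open half-plane, with $|P_k|\le1$ on $K\setminus\R$ and $P_k\to F$ on $\Omega$. Both $\nu$ and $u$ vanish off $K$, so \eqref{Green} applies to $P_k\chi$ (after multiplication by a test function equal to $1$ near $K$). It gives
\[
\pi\int P_k\chi\,d\nu=\int_\Omega P_ku\,\dbar\chi\,d\area .
\]
By dominated convergence on $\Omega$,
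\begin{equation}\label{Away}
\pi\left|\int_\Omega F\chi\,d\nu\right|\le\pi|\nu|(\partial K)+\left|\int Fu\,\dbar\chi\,d\area\right| .
\end{equation}

\emph{Step 2: the choice of $\chi$.} Fix $T>0$. The set $O=\{\MF\nu>T\}\subset\R$ is open and has finite length. Let $D_k$ be the disks whose diameters are the component intervals of $O$, and let $d_k$ be their radii. The disk $2D_k$ lies within distance $3d_k$ of an endpoint of its interval, where $\MF\nu\le T$. Therefore
\begin{equation}\label{Teeth}
\sum_k\frac1{d_k}\int_{2D_k}|u|\,d\area\le9T\sum_kd_k\le5T\,l(O).
\end{equation}
Put
\[
\eta(z)=\inf_k\min\big(1,\ \dist(z,D_k)/d_k\big),
\]
with $\eta=1$ if $O$ is empty. For $0<\epsilon<1$ put
\[
\tau_\epsilon(z)=\min\big(1,\ \max(0,\ |\im z|/\epsilon-1)\big).
\]
On $\{|\im z|\ge\epsilon\}$, $\eta$ agrees with the cutoff of finitely many $D_k$. So we may take $\chi=\eta\tau_\epsilon$ in \eqref{Away}. We have $\eta(\bar z)=\eta(z)$. Also $\dbar\tau_\epsilon=\pm i/(2\epsilon)$ where $\epsilon<\pm\im z<2\epsilon$, and $\dbar\tau_\epsilon=0$ a.e.\ elsewhere. By \eqref{Cutoff}, \eqref{Teeth}, and Fubini's theorem,
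\begin{equation}\label{Split}
\left|\int Fu\,\dbar\chi\,d\area\right|\le5T\,l(O)+\int_{-2}^2J_\epsilon(x)\,dx,
\end{equation}
where
\[
J_\epsilon(x)=\frac1{4\epsilon^2}\int_{Q_\epsilon(x)}\eta(z)\,\big|(Fu)(z)-(Fu)(\bar z)\big|\,d\area(z)
\]
and $Q_\epsilon(x)=\{z:\ |\re z-x|<\epsilon<\im z<2\epsilon\}$.

\emph{Step 3: passing to the limit.} We first check that $J_\epsilon\le7T$. If $J_\epsilon(x)\ne0$, some $z\in Q_\epsilon(x)$ lies in no $D_k$. Then $\re z$ is within distance $\im z<2\epsilon$ of a point $e\in\R\setminus O$. Both $Q_\epsilon(x)$ and its reflection in $\R$ lie in $\D(e,5\epsilon)$, so $J_\epsilon(x)\le\frac{25}4\MF\nu(e)\le7T$.

If $x\notin K$, then $J_\epsilon(x)=0$ for small $\epsilon$. The rectangle $Q_\epsilon(x)$ has area $2\epsilon^2$ and lies in $\Gamma_1^+(x)\cap\D^+(x,3\epsilon)$. So, for almost every $x\in K\cap\R$, \eqref{MeanLimit} and \eqref{JumpBound} give
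\[
\limsup_{\epsilon\to0}J_\epsilon(x)\le\tfrac12|F_+v^+-F_-v^-|(x)\le\pi\Big|\frac{d\nu}{dl}(x)\Big| .
\]
Fatou's lemma, applied to $7T-J_\epsilon$, now shows that
\[
\limsup_{\epsilon\to0}\int_{-2}^2J_\epsilon\,dx\le\pi|\nu|(\R)\le\pi|\nu|(\partial K).
\]
Letting $\epsilon\to0$ in \eqref{Away} and \eqref{Split}, we obtain
\[
\pi\left|\int_\Omega F\eta\,d\nu\right|\le2\pi|\nu|(\partial K)+5T\,l(O).
\]
Finally let $T\to\infty$. Since $\eta=1$ where $|\im z|>l(O)$, and $l(O)\to0$, we have $\eta\to1$ pointwise on $\Omega$. By Lemma \ref{Weak} (b), $\limsup T\,l(O)\le2C_2|\nu|(\partial K)$. The lemma follows.
\end{proof}

\section{\textbf{Proofs of Main Theorem (2) and (3)}}

\begin{proof}[Proof of Main Theorem (2)]
Let $F\in H^\infty(\Omega,E_0)$. The restrictions $\nu|_{\partial K}$, $\nu\in\AN$, form a linear subspace of $L^1(\mu|_{\partial K})$ when identified with their densities. By Lemma \ref{Integral},
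\[
\nu|_{\partial K}\longmapsto-\int_\Omega F\,d\nu
\]
is a well-defined linear functional on this subspace, of norm at most $C_6\|F\|_\Omega$. By the Hahn--Banach theorem, it is given by integration against a Borel function $F^*$ on $\partial K$ with $|F^*|\le C_6\|F\|_\Omega$.

Define $f=F$ on $\Omega$ and $f=F^*$ on $\partial K$. Then $\int f\,d\nu=0$ for every $\nu\in\AN$. Taking $\nu=g\mu$ with $g\in\rt^\perp$ shows that $f\in\rti$. Taking $\nu=k_\lambda\mu-\delta_\lambda$ shows that $\rho(f)(\lambda)=F(\lambda)$ for $\lambda\in\Omega$. With $C_7=\max(1,C_6)$, we also have
\begin{equation}\label{Lift}
\|f\|_{L^\infty(\mu)}\le C_7\|F\|_\Omega .
\end{equation}
This proves (2).
\end{proof}

\begin{proof}[Proof of Main Theorem (3)]
We have shown that $\rho$ is an algebra homomorphism of $\rti$ onto $H^\infty(\Omega,E_0)$. Suppose that $\rho(f)=0$, and let $\Delta=\{f\ne0\}$. For $g\in\rt^\perp$, \eqref{Identity} gives $\CT(fg\mu)=0$ $\area$-a.e., so $g=0$ $\mu$-a.e.\ on $\Delta$. Hence $L^t(\mu|_\Delta)\subset\rt$, and purity forces $\mu(\Delta)=0$. Thus $\rho$ is injective.

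Consequently \eqref{Lift} holds for every $f\in\rti$, with $F=\rho(f)$. Applying it to $f^n$ and taking $n$th roots gives $\|f\|_{L^\infty(\mu)}\le\|\rho(f)\|_\Omega$. Together with \eqref{Contract}, this shows that $\rho$ is an isometry.

The algebra $\rti$ is the annihilator in $L^\infty(\mu)$ of $\rt^\perp\subset L^1(\mu)$, so its closed unit ball is weak-star compact. On bounded subsets of $H^\infty(\Omega)$, the weak-star topology is the topology of pointwise convergence. Each functional $f\mapsto\rho(f)(\lambda)=\int fk_\lambda\,d\mu$ is weak-star continuous. So $\rho$ is a continuous bijection, and hence a homeomorphism, from the compact unit ball of $\rti$ onto the unit ball of $H^\infty(\Omega,E_0)$. By the Krein--Smulian theorem, $H^\infty(\Omega,E_0)$ is weak-star closed, and both $\rho$ and $\rho^{-1}$ are weak-star continuous.
\end{proof}

\end{document}
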